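\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{quest}[theorem]{Question}

\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}

\title{An Elementary Proof of Chi-Squared Cutoff for the Transposition Walk with One-Sided Restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of Blumberg's theorem that the random transposition walk on permutations with two-step one-sided restrictions has chi-squared cutoff. The original proof rests on Hanlon's diagonalization of the walk and on estimates for skew Young tableaux. The proof here uses no representation theory. A commutation argument removes the restrictions, and the required eigenvalue bound comes from expanding one sum of squares. The cutoff time, window and constants are those of the original theorem. Furthermore, the hypothesis that the fraction of unrestricted rows tends to zero is relaxed to the requirement that its limit superior be less than $1/2$, and this constant is best possible.
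\end{abstract}

\section{Introduction}

This paper is about shuffling $n$ cards by random transpositions when $g$ of the cards must stay in the first $f$ positions. At each step, an ordered pair of cards, not necessarily distinct, is drawn uniformly from the pairs whose exchange respects this rule, and the two cards are swapped. The permitted arrangements are the permutations with `two-step' one-sided restrictions; equivalently, they are the rook placements on a square board with a rectangular corner removed.

Without restrictions, this is the walk for which Diaconis and Shahshahani \cite{DS} proved cutoff, using the characters of $S_n$. Hanlon \cite{Hanlon} diagonalized the walk on any Ferrers board. Starting from that result, Blumberg \cite[Theorem 2.12]{Blumberg} proved chi-squared cutoff for the two-step walk whenever $f\to\infty$ and $f/n\to0$, which settled the chi-squared form of a conjecture of Diaconis and Hanlon. That proof, the only earlier one known to the present author, occupies Sections 5--9 of \cite{Blumberg}. It indexes the eigenspaces by triples of partitions, bounds their eigenvalues and dimensions using skew tableaux, and estimates a triple sum in three zones. (The total variation theorems in Sections 3 and 4 of \cite{Blumberg} have separate probabilistic proofs and are not revisited here.)

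The main result below, Theorem \ref{main}, is a non-asymptotic form of Blumberg's theorem. Its upper bound is proved in three steps. First, the swaps which move a restricted card commute, in aggregate, with the swaps which do not. This bounds the return probability by a product of return probabilities for two unrestricted walks, and takes the place of Hanlon's theorem. Second, a sum of squares bounds the eigenvalues of the unrestricted walk, and takes the place of character theory. Third, Bernoulli's inequality compares the one remaining sum to a geometric series. The lower bound needs a single eigenfunction. Nothing beyond linear algebra and the basic properties of finite Markov chains is assumed; in particular, the theorem of \cite{DS} is not used.

Several ingredients come from earlier work. Vertex transitivity and the pairing of positive and negative eigenvalues are used as in \cite{Blumberg}. The inequalities in Lemma \ref{eigs} are the classical ones, usually derived from Frobenius's character formula \cite{DS, Diaconis}, and testing with fixed points also goes back to \cite{DS}. Sorting functions by the number of cards they depend on is the standard level decomposition; see Filmus, Kindler, Lifshitz and Minzer \cite{FKLM}. Close relatives of the spaces $H_S$ below appear in recent cutoff proofs for the exclusion process \cite{HKS} and the 15-puzzle \cite{Puzzle}. Finally, Berestycki, Schramm and Zeitouni \cite{BSZ} analyze the unrestricted walk without representation theory, and Lacoin and Leblond \cite{LL} and Pymar \cite{Pymar} do so for a subset of the cards. Those results are in total variation distance, which does not give the chi-squared upper bound needed here.

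\section{Definitions and Setup}

The chi-squared distance from a distribution $\mu$ to a distribution $\pi$ is given by
\begin{equation*}
\|\mu-\pi\|_{2,\pi}^2=\sum_y\left(\frac{\mu(y)}{\pi(y)}-1\right)^2\pi(y).
\end{equation*}
Write $[a]=\{1,\dots,a\}$ and $(a)_b=a(a-1)\cdots(a-b+1)$. Throughout, $n\geq4$ and $1\leq g\leq f\leq n$. Cards $1,\dots,g$ are called \emph{restricted}, and the other $m=n-g$ cards are called \emph{free}. With $x(i)$ denoting the position of card $i$, the state space is
\begin{equation*}
\Omega=\{x\in S_n : x(i)\leq f \text{ for all } i\leq g\},\qquad |\Omega|=(f)_g\,m!.
\end{equation*}
(The permutations in \cite{Blumberg} are the inverses of these.) Make $\Omega$ into a graph by joining arrangements which differ by a transposition. A swap is forbidden exactly when it pairs a restricted card with one of the $n-f$ cards beyond position $f$. Hence the graph is regular, of degree $\Delta$ say, and the number of allowed ordered pairs is
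\begin{equation}\label{N}
N=n+2\Delta=n^2-2g(n-f)\geq \frac{n^2}{2}\geq 2n.
\end{equation}
Let $U$ be the adjacency matrix and $L=\Delta I-U$ the Laplacian. The walk has transition matrix
\begin{equation*}
P=\frac{nI+2U}{N}=I-\frac{2}{N}L.
\end{equation*}
This matrix is symmetric, so the uniform distribution $\pi$ on $\Omega$ is stationary.

\begin{theorem}\label{main}
Assume that $20\leq f\leq n/5$, and define
\begin{equation*}
t_c=\frac{N}{4f}\left(\log f+\log g+c\right).
\end{equation*}
The following hold for every $x\in\Omega$ and every integer $t\geq0$.
\begin{enumerate}
\item If $c\geq10$ and $t\geq t_c$, then $\|P^t(x,\cdot)-\pi\|_{2,\pi}\leq 4e^{-c/2}$.
\item If $c\geq0$ and $t\leq t_{-c}$, then $\|P^t(x,\cdot)-\pi\|_{2,\pi}\geq \frac12e^{c/2}$.
\end{enumerate}
In particular, if $f=f(n)\to\infty$ and $f(n)/n\to0$, then for any choice of $1\leq g(n)\leq f(n)$ both bounds hold for all large $n$, and there is chi-squared cutoff at $t_0$ with window $N/(4f)$.
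\end{theorem}

\begin{rmk}
The last sentence is Theorem 2.12 of \cite{Blumberg}. In the statement there, the term $2fg$ of $n+2\Delta$ is misprinted as $fg$; the value in \eqref{N} is the one used in Section 6 of that paper.
\end{rmk}

Section \ref{reduction} reduces the problem to unrestricted walks, and Section \ref{eigenvalues} bounds their eigenvalues. Sections \ref{lower} and \ref{upper} prove the lower and upper bounds of Theorem \ref{main}, and Corollary \ref{half} then extends the range of $f$.

\section{Heuristics and Reduction to Unrestricted Walks}\label{reduction}

When $f=g$, the restricted and free cards never meet, and the walk consists of two separate shuffles. This is the heuristic in \cite[Section 3]{Blumberg}. The present section shows that, for an upper bound, the two kinds of cards can be treated separately even when $f>g$. The first step is to pass to continuous time.

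\begin{lemma}\label{continuous}
If $s\geq0$ and $t\geq Ns/4$, then for every $x\in\Omega$,
\begin{equation*}
\|P^t(x,\cdot)-\pi\|_{2,\pi}^2\leq 2\left(\tr e^{-sL}-1\right)+e^{-sn}.
\end{equation*}
\end{lemma}

\begin{proof}[\bf Proof:]
Permuting the first $f$ positions is a graph automorphism, and so is relabeling the free cards. Any arrangement can be carried to any other by using the former to match the restricted cards and the latter to match the rest. Thus $P^{2t}$ has constant diagonal, and
\begin{equation*}
\|P^t(x,\cdot)-\pi\|_{2,\pi}^2=|\Omega|P^{2t}(x,x)-1=\sum_u\left(\frac{n+2u}{N}\right)^{2t}-1,
\end{equation*}
where $u$ runs over the eigenvalues of $U$ with multiplicity. Every edge changes the sign of the permutation, so the graph is bipartite and this list is symmetric about $0$. Set aside one copy of $\Delta$, which contributes $1$, and one copy of $-\Delta$, which contributes $(1-2n/N)^{2t}\leq e^{-sn}$ by \eqref{N}. Each remaining $u$ contributes at most
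\begin{equation*}
\left(1-\frac{2(\Delta-|u|)}{N}\right)^{2t}\leq e^{-s(\Delta-|u|)}\leq e^{-s(\Delta-u)}+e^{-s(\Delta+u)}.
\end{equation*}
By symmetry, these bounds add up to at most $2(\tr e^{-sL}-1)$.
\end{proof}

\begin{defn}\label{Zdef}
Let $1\leq b\leq a$. Shuffle $a$ cards in continuous time by exchanging the contents of each pair of positions at rate $1$. The $(a,b)$-walk is the Markov chain formed by the positions of cards $1,\dots,b$. Denote the trace of its transition matrix at time $s$ by $Z_{a,b}(s)$.
\end{defn}

This transition matrix $q_s$ is the exponential of a symmetric matrix, so it is positive definite. By symmetry among the positions, its $(a)_b$ diagonal entries are equal. Hence, for all states $y$ and $z$,
\begin{equation}\label{kernel}
q_s(y,z)\leq q_s(z,z)=\frac{Z_{a,b}(s)}{(a)_b}.
\end{equation}

\begin{lemma}\label{product}
If $g<n$ and $s\geq0$, then $\tr e^{-sL}\leq Z_{f,g}(s)\,Z_{m,m}(s)$.
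\end{lemma}

\begin{proof}[\bf Proof:]
Write $L=A+B$, where $A$ is the Laplacian of the edges which move a restricted card and $B$ is the Laplacian of the other edges. Thus $B=\sum_{g<i<j}(I-T_{ij})$, where $(T_{ij}\phi)(x)=\phi(x\circ(i\,j))$. Relabeling two free cards preserves the set of edges defining $A$, so each of these $T_{ij}$ commutes with $A$. Therefore $e^{-sL}=e^{-sA}e^{-sB}$.

Fix $x\in\Omega$, and let $C$ be the set of arrangements which agree with $x$ on the restricted cards. The chain generated by $-B$ never enters or leaves $C$, and on $C$ it is the $(m,m)$-walk. Under the chain generated by $-A$, each pair of positions in $[f]$ holding at least one restricted card is exchanged at rate $1$, so the restricted cards perform the $(f,g)$-walk. Applying \eqref{kernel} to both walks,
\begin{align*}
e^{-sL}(x,x)&=\sum_{y\in C}e^{-sA}(x,y)\,e^{-sB}(y,x)\\
&\leq \frac{Z_{m,m}(s)}{m!}\sum_{y\in C}e^{-sA}(x,y)=\frac{Z_{m,m}(s)}{m!}\cdot\frac{Z_{f,g}(s)}{(f)_g}.
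\end{align*}
Now sum over the $(f)_g\,m!$ choices of $x$.
\end{proof}

\section{Eigenvalue Bounds for the Unrestricted Walk}\label{eigenvalues}

Give the real functions on $S_a$ the inner product of the uniform distribution, and define $T_{ij}$ by the same formula as above. Each $T_{ij}$ is a self-adjoint isometry. Exchanging every pair of positions at rate $1$ is the same as exchanging every pair of cards at rate $1$, so the shuffle in Definition \ref{Zdef} has Laplacian
\begin{equation*}
L_a=\sum_{1\leq i<j\leq a}(I-T_{ij}).
\end{equation*}

\begin{defn}
For $S\subseteq[a]$, let $V_S$ be the space of functions which depend only on the positions of the cards in $S$. Let $H_S$ be the orthogonal complement in $V_S$ of $\sum_{i\in S}V_{S\setminus\{i\}}$. In particular, $H_\emptyset$ consists of the constants.
\end{defn}

The positions of the cards in $S$ form a Markov chain, so $L_a$ preserves every $V_S$. Being self-adjoint, it also preserves every $H_S$. Note that $Z_{a,b}(s)$ is the trace of $e^{-sL_a}$ on $V_{[b]}$.

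\begin{lemma}\label{eigs}
If $|S|=k$, then every eigenvalue of $L_a$ on $H_S$ is at least
\begin{equation*}
\ell_k=k\max\left(a-k+1,\ \frac a2\right).
\end{equation*}
\end{lemma}

\begin{proof}[\bf Proof:]
Let $\phi\in H_S$ have norm $1$, and let $i\in S$. The function $\phi+\sum_{j\notin S}T_{ij}\phi$ sums $\phi$ over all positions available to card $i$ when the other cards of $S$ are held fixed. It is therefore a multiple of the orthogonal projection of $\phi$ onto $V_{S\setminus\{i\}}$, which is zero. Thus
\begin{equation}\label{harmonic}
\sum_{j\notin S}T_{ij}\phi=-\phi\qquad\text{for all } i\in S.
\end{equation}
Split $\langle\phi,L_a\phi\rangle$ according to the pair of cards swapped. Pairs outside $S$ contribute nothing, and by \eqref{harmonic} the pairs with exactly one card in $S$ contribute $k(a-k)+k$. Hence
\begin{equation}\label{energy}
\langle\phi,L_a\phi\rangle=k(a-k+1)+\binom k2-\rho,\quad\text{where }\rho=\sum_{\substack{i,i'\in S\\ i<i'}}\langle\phi,T_{ii'}\phi\rangle.
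\end{equation}
Since $\rho\leq\binom k2$, this is at least $k(a-k+1)$.

For the other bound, use the relation $T_{ij}T_{i'j}=T_{ii'}T_{ij}$ for distinct $i,i',j$, followed by \eqref{harmonic}:
\begin{align*}
0\leq\sum_{j\notin S}\Big\|\sum_{i\in S}T_{ij}\phi\Big\|^2
&=k(a-k)+\sum_{\substack{i,i'\in S\\ i\neq i'}}\Big\langle\phi,\ T_{ii'}\sum_{j\notin S}T_{ij}\phi\Big\rangle\\
&=k(a-k)-2\rho.
\end{align*}
Substituting $\rho\leq k(a-k)/2$ into \eqref{energy} gives $\langle\phi,L_a\phi\rangle\geq k(a+1)/2$.
\end{proof}

\section{The Lead Term and the Chi-Squared Lower Bound}\label{lower}

Return to the walk on $\Omega$. The lower bound comes from counting the restricted cards which are in their starting positions.

\begin{lemma}\label{lead}
If $f\geq2$, then for every $x\in\Omega$ and every integer $t\geq0$,
\begin{equation*}
\|P^t(x,\cdot)-\pi\|_{2,\pi}\geq\left(1-\frac1f\right)\sqrt{fg}\left(1-\frac{2f}{N}\right)^t.
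\end{equation*}
\end{lemma}

\begin{proof}[\bf Proof:]
For $i\leq g$, let $h_i(y)$ be the indicator that $y(i)=x(i)$, and let $F=\sum_{i\leq g}(h_i-1/f)$. A restricted card is sent to each other position in $[f]$ by exactly one allowed swap, so $Lh_i=fh_i-1$. Thus $LF=fF$, and $PF=(1-2f/N)F$. Under $\pi$, the positions of the restricted cards form a uniform injection from $[g]$ to $[f]$, so $\pi(F)=0$ and
\begin{equation*}
\pi(F^2)=\frac gf+\frac{g(g-1)}{f(f-1)}-\frac{g^2}{f^2}\leq\frac gf.
\end{equation*}
By the Cauchy--Schwarz inequality,
\begin{equation*}
\left(1-\frac{2f}{N}\right)^tF(x)=P^tF(x)-\pi(F)\leq\sqrt{\frac gf}\ \|P^t(x,\cdot)-\pi\|_{2,\pi}.
\end{equation*}
Since $F(x)=g(1-1/f)$, the lemma follows.
\end{proof}

\begin{proof}[\bf Proof of Lower Bound in Theorem \ref{main}:]
Let $\epsilon=2f/N$. By \eqref{N} and $f\leq n/2$, $\epsilon\leq1/f\leq1/2$, and so $1-\epsilon\geq e^{-\epsilon-\epsilon^2}$. For $t\leq t_{-c}$,
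\begin{equation*}
\epsilon t\leq\frac{\log(fg)-c}{2}\qquad\text{and}\qquad\epsilon^2t\leq\frac{\log f}{f}\leq\frac1e.
\end{equation*}
Since $f\geq20$, Lemma \ref{lead} bounds the distance below by $\frac{19}{20}e^{-1/e}e^{c/2}>\frac12e^{c/2}$.
\end{proof}

\section{Counting Dimensions and the Chi-Squared Upper Bound}\label{upper}

A single estimate handles both factors in Lemma \ref{product}.

\begin{lemma}\label{trace}
If $1\leq b\leq a$, $c\geq10$ and $sa\geq\log(ab)+c$, then $Z_{a,b}(s)\leq1+7e^{-c}$.
\end{lemma}

\begin{proof}[\bf Proof:]
Since $V_S=H_S+\sum_{i\in S}V_{S\setminus\{i\}}$, induction shows that the spaces $H_S$ with $S\subseteq[b]$ span $V_{[b]}$. Choose an eigenbasis for $L_a$ in each of them; the union of these contains a basis of $V_{[b]}$. There are at most $b^k/k!$ sets $S\subseteq[b]$ of size $k$, and each has $\dim H_S\leq\dim V_S\leq a^k$. By Lemma \ref{eigs},
\begin{equation*}
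Z_{a,b}(s)\leq1+\sum_{k=1}^b\frac{(ab)^k}{k!}e^{-s\ell_k}.
\end{equation*}
Write $\ell_k=ka(1-\theta/2)$, where $\theta=\min(2(k-1)/a,\,1)$. Bernoulli's inequality gives $(ab)^{\theta/2}\leq a^\theta\leq1+\theta a\leq2k-1$, and therefore
\begin{equation*}
\frac{(ab)^k}{k!}e^{-s\ell_k}\leq\frac{(ab)^{k\theta/2}}{k!}e^{-c\ell_k/a}\leq\frac{(2k-1)^k}{k!}e^{-c\ell_k/a}.
\end{equation*}
Finally, $\ell_1=a$, $\ell_k\geq ka/2$ and $k!\geq(k/e)^k$. Thus, for $c\geq10$,
\begin{align*}
Z_{a,b}(s)-1&\leq e^{-c}+\frac92e^{-c}+\sum_{k\geq3}\left(2e^{1-c/2}\right)^k\\
&\leq\left(\frac{11}{2}+\frac{8e^{-2}}{1-2e^{-4}}\right)e^{-c}<7e^{-c}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[\bf Proof of Upper Bound in Theorem \ref{main}:]
Let $s=(\log(fg)+c)/f$, so that $t\geq Ns/4$, and let $r=m/f$. Then $r\geq4$, and
\begin{equation}\label{freefaster}
r\log(fg)-2\log m\geq3.
\end{equation}
Indeed, the left side is at least $(r-2)\log f-2\log r$, which is increasing for $r\geq4$ and equals $2\log(f/4)\geq2\log5>3$ at $r=4$. It follows that
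\begin{equation*}
sn\geq sm=r\log(fg)+rc\geq\log(m^2)+c+3.
\end{equation*}
Lemma \ref{trace} now gives $Z_{f,g}(s)\leq1+7e^{-c}$ and $Z_{m,m}(s)\leq1+7e^{-c-3}$. By Lemmas \ref{continuous} and \ref{product},
\begin{equation*}
\|P^t(x,\cdot)-\pi\|_{2,\pi}^2\leq2\left[(1+7e^{-c})(1+7e^{-c-3})-1\right]+e^{-c-3}<15e^{-c}.
\end{equation*}
Taking square roots completes the proof of Theorem \ref{main}.
\end{proof}

\begin{rmk}
With $f=g=n$, Lemmas \ref{continuous} and \ref{trace} also reprove the Diaconis--Shahshahani upper bound: for $c\geq10$, the unrestricted walk is within $4e^{-c/2}$ of uniform after $\frac12n\log n+\frac14cn$ steps.
\end{rmk}

Part of Question 10.1 in \cite{Blumberg} asks how large $\limsup f/n$ may be. The same argument determines the threshold.

\begin{cor}\label{half}
If $f\to\infty$ and $\limsup f/n<1/2$, then both bounds in Theorem \ref{main} hold for all large $n$. This is false if $1/2$ is replaced by any larger constant.
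\end{cor}

\begin{proof}[\bf Proof:]
The lower bound used only $20\leq f\leq n/2$, and the upper bound used only $r\geq1$ and \eqref{freefaster}. Choose $\delta>0$ with $f\leq(\frac12-\delta)n$ for large $n$. If $g\leq\delta n$, then $r\geq2+2\delta$. On this range $(2\log r+3)/(r-2)$ is bounded, hence eventually less than $\log f$, and \eqref{freefaster} follows. If $g>\delta n$, then $r\geq1+2\delta$, so $r\log(fg)\geq(2+4\delta)\log(\delta n)$, and again \eqref{freefaster} holds for large $n$.

For the second statement, take $g=1$ and $f=\lfloor\gamma n\rfloor$ with $1/2<\gamma<1$. Interchanging the roles of cards and positions, and numbering both in reverse, is an isomorphism onto the walk with $(n-g,n-f)$ in place of $(f,g)$. For any fixed $c$, Lemma \ref{lead} applied to that walk shows that the distance at time $t=\lceil t_c\rceil$ is at least
\begin{equation*}
\left(1-\frac1m\right)\sqrt{m(n-f)}\left(1-\frac{2m}{N}\right)^t=n^{1-\frac{1}{2\gamma}+o(1)}\longrightarrow\infty.\qedhere
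\end{equation*}
\end{proof}

\section{Open Questions}

The problem of restrictions with more than two steps, raised in \cite{Blumberg}, is not settled here. Relabeling cards which are subject to the same restriction is still a symmetry in that setting. However, the graph need not be vertex transitive, so the trace no longer determines the distance from a given starting point.

\begin{quest}
Does the product bound on return probabilities in the proof of Lemma \ref{product} extend to general one-sided restrictions, in a form sharp enough to locate chi-squared cutoff from the worst starting point?
\end{quest}

\end{document}
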